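\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem*{thmlm}{Partial Coloring Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}

\begin{document}
\title{How Many Correlated Information Sources\\ Does a Robust Decision Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent knows the accuracy of each of her information sources but not their correlation, and she maximizes her worst-case payoff. De Oliveira, Ishii and Lin showed that she can split her problem into parts and assign each part to its best source. We show that the parts can be drawn from a finite list that does not depend on the sources and has no redundant member. With $n$ states and $k$ actions, the largest number of sources she can need is exactly
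\[
\binom{k+\lfloor n/2\rfloor}{k}+\binom{k+\lfloor (n-1)/2\rfloor}{k}-n-1 .
\]
If payoffs lie in $[0,1]$ and she accepts a loss of $\varepsilon$, then $O(\varepsilon^{-2(n-1)/(n+2)})$ sources suffice, however many actions she has. This order is optimal for every $n$.
\end{abstract}

\section{Introduction}

Someone who consults many tests or advisers can often learn how accurate each one is. She can rarely learn how their errors are related. If she insists on a payoff guarantee that holds under every correlation, only some of her sources will be of use. This paper determines how many.

The model is that of \citet{DIL}, henceforth DIL. With two states, they break any decision problem into a fixed list of binary choices and give each choice to its best source. With more states, their Theorem 3 expresses the robust value as a concavification over a continuum of subproblems. It yields an upper bound on the number of sources needed. That bound is not shown to be attained, and it diverges as actions are added.

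An example shows what changes with a third state. A patient has one of two bacterial strains or a virus, each with probability $1/3$. A hospital may give either of two antibiotics, both, or neither, and their payoffs add. It has a screen for bacteria and a typing test, which have never been studied together (Table \ref{tab}).

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Antibiotic 1 & Antibiotic 2 & Pr(screen positive) & Pr(type 1)\\ \hline
Strain 1 & $30$ & $0$ & $0.8$ & $1$\\ \hline
Strain 2 & $0$ & $30$ & $0.8$ & $0$\\ \hline
Virus & $-30$ & $-30$ & $0.2$ & $0.5$\\ \hline
\end{tabular}
\caption{Payoffs and Tests}\label{tab}
\end{table}

For each antibiotic separately, the screen is worth $6$ and the typing test is worth $5$. Splitting the problem by antibiotic therefore ignores the typing test and guarantees $12$. The hospital does better by letting the screen decide whether to treat and the typing test decide which antibiotic to use. This guarantees $(24+24-6)/3=14$. So a problem can be split in several ways, and the right way depends on the sources.

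Theorem \ref{thm:list} shows that there are nevertheless only finitely many subproblems to consider. They are indecomposable, they depend only on the decision problem, and none can be discarded. The robust value solves a linear program whose only data about the sources are the best single-source values in these subproblems. In the example there are four subproblems, and $14$ is optimal.

Theorem \ref{thm:exact} gives the exact worst-case number of sources for every number $n$ of states and $k$ of actions. The bound of DIL agrees with it when $n\le3$ and is strictly larger whenever $n\ge4$ and $k\ge2$. For fixed $k$, their bound has order $n^{k+1}$ and the correct order is $n^k$. We also identify all decision problems in which one source always suffices, which gives the exact scope of their Theorem 1.

Theorem \ref{thm:rate} removes the dependence on the number of actions. When payoffs lie in $[0,1]$, the worst-case cost of keeping only $N$ well-chosen sources has exact order $N^{-(n+2)/(2n-2)}$. In particular, for any fixed number of states, $o(\varepsilon^{-2})$ sources come within $\varepsilon$ of the robust value of all of them.

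Section \ref{sec:model} states the model and Section \ref{sec:prelim} collects preliminaries. Sections \ref{sec:list}, \ref{sec:exact} and \ref{sec:rate} present the three theorems, and Section \ref{sec:conc} concludes. Longer proofs are in the Appendix.

\paragraph{Related Literature:}
We take from DIL the model, the use of extremal beliefs, and the duality in Lemma \ref{lem:dual}. \citet{ABTZ} treat symmetric sources in a variant of the model, and \citet{ABS} and \citet{LR} study robust aggregation of forecasts. \citet{Wang} compares sets of sources from which only one may be consulted.

Indecomposable decision problems correspond to polyhedra that are indecomposable under Minkowski addition. Lemma \ref{lem:indec} adapts the classical theory of \citet{McM73} and \citet{Meyer}, and our finite list consists of rays of a secondary fan \citep[see][]{BS}. The argument with triangles in the proof of Theorem \ref{thm:exact} goes back to \citet{Shep}. In economics, \citet{LN} use indecomposability to study screening, and \citet{Whit} pools beliefs within the cells of a decision problem, as we do in Proposition \ref{prop:needed}.

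The exponent in Theorem \ref{thm:rate} is the one for approximating zonoids by sums of segments. There the lower bound is due to \citet{BLM}, and the matching upper bound to \citet{Mat} and \citet{Siegel}. We follow the last two papers in combining partial coloring with interpolation at many scales. Their summands have a single kink along a hyperplane, and they rely on packing bounds for halfspaces. Our summands are arbitrary concave functions, so we partition the domain by the gradient of their sum, a device of \citet{Minty} and \citet{Dudley}. Our lower bound requires an $\ell_1$ estimate. We obtain it by a volume argument, related to the entropy bounds of \citet{SX}.

\section{Model}\label{sec:model}

A decision problem $\Gamma$ consists of a set $\Theta$ of $n\ge2$ states, a full-support prior $\mu_0$, a set $A$ of $k$ actions, and a utility $\rho:\Theta\times A\to\R$. The sources are experiments $P_j:\Theta\to\Delta(Y_j)$ with finite signal sets, for $j\in[m]=\{1,\dots,m\}$.

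For $J\subseteq[m]$, let $\mathcal J(J)$ be the set of joint experiments on $Y_J=\prod_{j\in J}Y_j$ whose marginals are the $P_j$. The robust value of the sources in $J$ is
\[
V(J)=\max_{\sigma:Y_J\to\Delta(A)}\ \min_{P\in\mathcal J(J)}\ \sum_{\theta,y}\mu_0(\theta)P(y|\theta)\rho(\theta,\sigma(y)).
\]
In particular, $V(\emptyset)$ is the value without information. If $V(J)=V([m])$, then some robustly optimal strategy ignores every source outside $J$.

\begin{defn}
$N^*(\Gamma)$ is the least integer $N$ such that, for every finite collection of sources, some $J$ with $|J|\le N$ satisfies $V(J)=V([m])$.
\end{defn}

\section{Preliminaries}\label{sec:prelim}

\subsection{Regret Functions and Extremal Beliefs}

It is convenient to measure payoffs from the full-information benchmark. Put
\[
\ell_a(\theta)=\max_b\rho(\theta,b)-\rho(\theta,a),\qquad f(x)=\min_{a\in A}\ell_a\cdot x\quad(x\in\R^\Theta_+).
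\]
A \textbf{regret function} is a minimum of finitely many linear functions on $\R_+^\Theta$ that vanishes at every degenerate belief $\delta_\theta$. Each one comes from a decision problem. Regret functions belong to the class $\G$ of continuous, nonnegative, concave, positively homogeneous functions on $\R^\Theta_+$. Members of $\G$ are superadditive and nondecreasing.

The \textbf{cells} of a regret function $g$ are the maximal full-dimensional convex cones on which it is linear. Its \textbf{extremal beliefs} are the points of $\Delta=\Delta(\Theta)$ on extreme rays of cells. Equivalently, they are the projections of the vertices of its hypograph over $\Delta$. Write $E_g$ for this set and $K_g$ for its non-degenerate members. Note that $g>0$ on $K_g$.

We abbreviate $E=E_f$ and $K=K_f$. The latter is the set $K_v$ of DIL. If $K$ is empty, then $f=0$ and information is worthless, so we exclude this case. Three elementary facts will be used repeatedly.

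\begin{itemize}
\item[(F1)] Every $x$ is a nonnegative combination of extremal beliefs in one cell of $g$. So if $G\in\G$ and $G\ge g$ on $K_g$, then $G\ge g$ everywhere. In particular, a regret function with $E_g\subseteq E$ is determined by its values on $K$.
\item[(F2)] If $g=g'+g''$ is a sum of regret functions, then $g'$ is linear on every convex cone on which $g$ is linear. Hence $E_{g'}\subseteq E_g$.
\item[(F3)] For $w\in\R_+^K$, linear programming duality gives
\[
\widehat w(x):=\min\{\ell\cdot x:\ell\ge0,\ \ell\cdot\mu\ge w(\mu)\ \forall\mu\in K\}
=\max\Big\{w\cdot t:t\in\R^K_+,\ \sum_\mu t(\mu)\mu\le x\Big\}.
\]
This is a regret function with $\widehat w\ge w$ on $K$. By the second formula, its non-degenerate extremal beliefs lie in the support of $w$.
\end{itemize}

\subsection{Nature's Problem}

For an experiment $P$ and $G\in\G$, put
\[
x_y=(\mu_0(\theta)P(y|\theta))_{\theta\in\Theta},\qquad R(P;G)=\sum_yG(x_y).
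\]
By the minimax theorem, the \textbf{robust regret} is
\[
R(J):=\sum_\theta\mu_0(\theta)\max_a\rho(\theta,a)-V(J)=\max_{P\in\mathcal J(J)}R(P;f).
\]
We identify a finitely supported distribution $\tau$ on $\Delta$ with mean $\mu_0$ with the experiment whose posteriors are distributed as $\tau$. Its regret is $\tau\cdot G=\sum_\mu\tau(\mu)G(\mu)$.

The next lemma is essentially Lemma 2 and Theorem 3 of DIL. A short proof is in Appendix \ref{app:dual}.

\begin{lem}\label{lem:dual}
\begin{itemize}
\item[(a)] If $G_j\in\G$ and $f\le\sum_{j\in J}G_j+\varepsilon$ on $\Delta$, then $R(J)\le\sum_{j\in J}R(P_j;G_j)+\varepsilon$.
\item[(b)] If every $P_j$ with $j\in J$ is a garbling of $\tau$, then $R(J)\ge\tau\cdot f$.
\item[(c)] There are regret functions $g_j$ with $E_{g_j}\subseteq E$, $\sum_jg_j\ge f$ and $R([m])=\sum_jR(P_j;g_j)$.
\end{itemize}
\end{lem}

\section{Indecomposable Decision Problems}\label{sec:list}

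Adding regret functions corresponds to facing several decisions at once and summing the payoffs.

\begin{defn}
A nonzero regret function $g$ is \textbf{indecomposable} if, whenever $g=g'+g''$ with regret functions $g'$ and $g''$, both are multiples of $g$. Let $\I(f)$ be the set of indecomposable $g$ with $E_g\subseteq E$, scaled so that $g(\mu_0)=1$.
\end{defn}

With two states, $\I(f)$ consists of the binary subproblems in Theorem 2 of DIL.

\begin{lem}\label{lem:indec}
\begin{itemize}
\item[(a)] Every regret function $g$ is a finite sum of indecomposable ones whose extremal beliefs lie in $E_g$.
\item[(b)] Let $g\in\I(f)$, and let $Z_1,\dots,Z_p$ be the intersections of its cells with $E$. If $w\in\R^E$ agrees with a linear function on each $Z_i$ and vanishes at degenerate beliefs, then $w$ is a multiple of $g|_E$.
\end{itemize}
\end{lem}
\begin{proof}
See Appendix \ref{app:indec}.
\end{proof}

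\begin{thm}\label{thm:list}
The set $\I(f)$ is finite, and for every collection of sources,
\begin{equation}\label{eq:LP}
R([m])=\min\Big\{\sum_{g\in\I(f)}c_g\min_jR(P_j;g)\ :\ c\ge0,\ \sum_{g\in\I(f)}c_g\,g(\mu)\ge f(\mu)\ \ \forall\mu\in K\Big\}.
\end{equation}
If any member of $\I(f)$ is removed, then \eqref{eq:LP} fails for some collection of sources.
\end{thm}
\begin{proof}
By Lemma \ref{lem:indec}(b) and (F1), a member of $\I(f)$ is determined by its family of sets $Z_i\subseteq E$. There are finitely many such families.

Given a feasible $c$, assign each $g$ to a best source, and let $G_j$ be the sum of the terms $c_gg$ assigned to $j$. Then $\sum_jG_j\ge f$ by (F1), and Lemma \ref{lem:dual}(a) gives ``$\le$''. For ``$\ge$'', decompose the functions of Lemma \ref{lem:dual}(c) by Lemma \ref{lem:indec}(a), and use the linearity of $R(P_j;\cdot)$. The last statement is proved in Appendix \ref{app:minimal}.
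\end{proof}

An optimal $c$ gives a strategy by the construction of DIL. In each subproblem $g$, respond optimally to its best source, and let $\ell^g$ be the regret vector of that response. Since $\sum_gc_g\ell^g\cdot x\ge f(x)$ for all $x\ge0$, some mixed action has regret vector at most $\sum_gc_g\ell^g$. Playing it is robustly optimal. A vertex of the feasible set in \eqref{eq:LP} has at most $|K|$ positive coordinates, so we also recover their bound $N^*(\Gamma)\le|K|$.

In the introductory example $f=30(g_1+g_2)$, where
\[
g_1=\min(x_1,x_3),\quad g_2=\min(x_2,x_3),\quad g_3=\min(x_1,x_2,x_3),\quad g_4=\min(x_1+x_2,x_3).
\]
Subproblem $g_3$ asks the agent to rule out one diagnosis, and $g_4$ asks whether the infection is bacterial. Up to scale, $K$ consists of $(1,0,1)$, $(0,1,1)$ and $(1,1,1)$. At these points, the values $w$ of any regret function satisfy $w_3\ge w_1,w_2\ge0$. The extreme rays of this cone are the values of $g_1,\dots,g_4$.

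Every such $w$ is a nonnegative combination of $g_1,g_2,g_3$ or of $g_1,g_2,g_4$. In each triple the kinks cross only at points of $E$. By (F1), therefore, $\I(f)$ consists of these four functions, up to scale. Write $r_i=\min_jR(P_j;g_i)$. Since $g_3$ is pointwise the smallest of the four, \eqref{eq:LP} reduces to
\begin{equation}\label{eq:ex}
R([m])=30\min\{r_1+r_2,\ r_3+r_4\}.
\end{equation}
For the two tests in Table \ref{tab} this is $\min\{8,6\}$. The full-information value is $20$, so the robust value is $14$.

\section{The Exact Number of Sources}\label{sec:exact}

\subsection{When Every Source Is Needed}

Equation \eqref{eq:ex} shows that two sources always suffice in the example, although $|K|=3$. So the bound $|K|$ is not always attained. The following notion decides when it is.

\begin{defn}
Members $g_1,\dots,g_s$ of $\I(f)$ form an \textbf{independent decomposition} of $f$ if their restrictions to $K$ are linearly independent and $f=\sum_ic_ig_i$ on $K$ with every $c_i>0$.
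\end{defn}

\begin{prop}\label{prop:needed}
If $f$ has an independent decomposition of size $s$, then there are $s$ sources such that dropping any one strictly lowers the robust value. Moreover, $N^*(\Gamma)=|K|$ if and only if $f$ has an independent decomposition of size $|K|$.
\end{prop}
\begin{proof}
See Appendix \ref{app:needed}.
\end{proof}

We build decompositions by deleting one extremal belief at a time. For $\mu\in K$, let $f_\mu=\widehat w$, where $w=f$ on $K\setminus\{\mu\}$ and $w(\mu)=0$. By (F3), $f_\mu\le f$, with equality on $E\setminus\{\mu\}$, and $\mu$ is not an extremal belief of $f_\mu$.

\begin{lem}\label{lem:delete}
If $|K|\ge2$, the restrictions of the functions $f_\mu$ to $K$ are linearly independent, and $f$ is a combination of them on $K$ with positive coefficients.
\end{lem}
\begin{proof}
Put $e_\mu=f(\mu)-f_\mu(\mu)\le f(\mu)$. Then $e_\mu>0$, since otherwise (F3) would write the vertex $(\mu,f(\mu))$ as a convex combination of other points of the graph of $f$. On $K$ we have $f_\mu=f-e_\mu\mathbf 1_{\{\mu\}}$, so
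\[
\sum_{\mu\in K}\frac{f(\mu)}{e_\mu}\,f_\mu=\Big(\sum_{\mu\in K}\frac{f(\mu)}{e_\mu}-1\Big)f .
\]
The factor on the right is at least $|K|-1>0$. The span of the $f_\mu$ thus contains $f$, and hence every $\mathbf 1_{\{\mu\}}$.
\end{proof}

\begin{cor}\label{cor:one}
A single source attains the robust value for every collection of sources if and only if $f(x)=\min_{\theta\in S}\lambda_\theta x_\theta$ for some $S\subseteq\Theta$ with $|S|\ge2$ and some positive numbers $\lambda_\theta$.
\end{cor}
\begin{proof}
By (F1) and (F3), these are exactly the regret functions with $|K|=1$, and for them $N^*(\Gamma)\le1$. Suppose $|K|\ge2$. By Lemmas \ref{lem:delete} and \ref{lem:indec}(a), $f$ is a positive combination on $K$ of members of $\I(f)$ that each lack some extremal belief of $f$. None of them is proportional to $f$ on $K$, by (F1). Carath\'eodory's theorem then gives an independent decomposition of size at least two, and Proposition \ref{prop:needed} applies.
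\end{proof}

The best-source principle therefore holds precisely for problems in which the agent names one state from a set and is penalized only if that state occurs. With two states, these are the binary-action problems.

\subsection{The Sharp Bound}

\begin{thm}\label{thm:exact}
Fix $n\ge2$, $k\ge2$ and a full-support prior. Over decision problems with $n$ states and $k$ actions,
\[
\max_\Gamma N^*(\Gamma)=\binom{k+\lfloor n/2\rfloor}{k}+\binom{k+\lfloor (n-1)/2\rfloor}{k}-n-1 .
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:exact}.
\end{proof}

The formula equals $k-1$ for two states, $2k-2$ for three states, $(k-1)(k+6)/2$ for four states, and $\lfloor n^2/4\rfloor$ for two actions. For comparison, the bound in Section 6.1 of DIL is
\[
\binom{k+1+\lfloor n/2\rfloor}{k+1}+\binom{k+1+\lfloor (n-1)/2\rfloor}{k+1}-2n .
\]
Our upper bound is a small refinement of theirs: we apply the Upper Bound Theorem to a polytope with one facet fewer. The substance of the theorem is that the result is attained. For $n\ge4$, we obtain a decision problem from a cyclic polytope and show that every $f_\mu$ is indecomposable. Lemma \ref{lem:delete} then gives an independent decomposition of full size.

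\section{Approximately Optimal Sets of Sources}\label{sec:rate}

By Theorem \ref{thm:exact}, exact optimality can require on the order of $k^{\lfloor n/2\rfloor}$ sources. Most of them contribute very little. Put
\[
\beta=\frac{n+2}{2(n-1)} .
\]

\begin{thm}\label{thm:rate}
\begin{itemize}
\item[(a)] There is a constant $C$, depending only on $n$, with the following property. For every decision problem with $n$ states and payoffs in $[0,1]$, every finite collection of sources and every $N\ge1$, some $J$ with $|J|\le N$ satisfies
\[
V(J)\ge V([m])-CN^{-\beta}.
\]
\item[(b)] For every full-support prior on $n$ states there is $c>0$ with the following property. For every $N\ge1$, there are a decision problem with payoffs in $[0,1]$ and finitely many sources with binary signals such that every $J$ with $|J|\le N$ satisfies
\[
V(J)\le V([m])-cN^{-\beta}.
\]
\end{itemize}
\end{thm}

The number of sources needed for a loss of at most $\varepsilon$ thus has order $\varepsilon^{-1/2}$ with two states, $\varepsilon^{-4/5}$ with three, and $\varepsilon^{-1}$ with four. This is better than what one gets by approximating $f$ and then using the bound $|K|$. Approximating a quadratic regret function within $\varepsilon$ takes on the order of $\varepsilon^{-(n-1)/2}$ extremal beliefs, which is of larger order for every $n\ge3$.

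The idea of part (a) is to discard most subproblems in Lemma \ref{lem:dual}(c) and scale up the others. An obstacle is that we only know $\sum_jg_j\ge f$, which gives no upper bound on the $g_j$ or on their slopes. The first lemma supplies such a bound, and the second does the discarding.

Write $|x|=\sum_\theta x_\theta$, and let $x^{-\theta}$ be $x$ with coordinate $\theta$ set to zero. Put
\[
\alpha=\frac1{4n},\qquad \psi_\theta(x)=x_\theta^\alpha|x|^{1-\alpha}.
\]
From now on, $C$ and $c$ denote positive constants that depend only on $n$ unless stated otherwise. They may change from line to line.

\begin{lem}\label{lem:reg}
Suppose that payoffs lie in $[0,1]$, and that $g_1,\dots,g_m\in\G$ satisfy $\sum_jg_j\ge f$. Then there are $G_j\in\G$ and $a_j>0$ such that $G_j\le g_j$, $\sum_jG_j\ge f$, $\sum_ja_j\le C$, and
\begin{equation}\label{eq:holder}
G_j(x)-G_j(x^{-\theta})\le a_j\psi_\theta(x)\qquad\text{for all }j,\ \theta,\ x.
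\end{equation}
\end{lem}

\begin{lem}\label{lem:sparse}
Let $G_1,\dots,G_m\in\G$ satisfy \eqref{eq:holder} with $a_j>0$, and let $R_1,\dots,R_m$ be real numbers. For every $N\ge N_0(n)$ there are $s_j\ge0$, at most $N$ of them nonzero, such that $\sum_js_jR_j=\sum_jR_j$ and
\[
\max_{x\in\Delta}\Big|\sum_j(s_j-1)G_j(x)\Big|\le CN^{-\beta}\sum_ja_j .
\]
\end{lem}

These lemmas are proved in Appendices \ref{app:reg} and \ref{app:sparse}.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The loss never exceeds $1$, so in (a) we may assume $N\ge N_0$. Take $g_j$ from Lemma \ref{lem:dual}(c), then $G_j$ from Lemma \ref{lem:reg}, and then $s_j$ from Lemma \ref{lem:sparse} with $R_j=R(P_j;G_j)$. Let $J=\{j:s_j>0\}$. On $\Delta$ we have $f\le\sum_{j\in J}s_jG_j+CN^{-\beta}$. By Lemma \ref{lem:dual}(a),
\[
R(J)\le\sum_js_jR_j+CN^{-\beta}=\sum_jR(P_j;G_j)+CN^{-\beta}\le R([m])+CN^{-\beta}.
\]
Part (b) is proved in Appendix \ref{app:lower}.
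\end{proof}

\section{Conclusion}\label{sec:conc}

When correlations are unknown, an agent can prepare a finite list of subproblems before she knows which sources will be available. She then needs only the standalone value of each source in each subproblem. Theorems \ref{thm:exact} and \ref{thm:rate} say how many sources she may have to keep, for exact and for approximate optimality.

Two questions remain open. Proposition \ref{prop:needed} tests whether a given problem attains the bound $|K|$, and our example shows that some do not. We do not know whether generic problems do. We have also not determined how the constants in Theorem \ref{thm:rate} depend on the number of states.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:dual}}\label{app:dual}

(a) For $P\in\mathcal J(J)$, superadditivity gives $R(P;G_j)\le R(P_j;G_j)$. Sum over $j$ and use $\sum_y|x_y|=1$.

(b) Apply the garblings independently to the signal of $\tau$. The result lies in $\mathcal J(J)$ and is a garbling of $\tau$, so its regret is at least $\tau\cdot f$.

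(c) Let $x_{jy}$ be the vector of signal $y$ of source $j$. Maximize $f\cdot t$ over $t,t^{jy}\in\R_+^K$ subject to
\[
t\le\sum_yt^{jy}\quad\text{for all }j,\qquad \sum_\mu t^{jy}(\mu)\mu\le x_{jy}\quad\text{for all }j,y.
\]
The dual program minimizes $\sum_{j,y}\ell_{jy}\cdot x_{jy}$ over $w_j\ge0$ and $\ell_{jy}\ge0$, subject to $\sum_jw_j\ge f$ and $\ell_{jy}\cdot\mu\ge w_j(\mu)$ on $K$. At optimal solutions, $f\cdot t=\sum_jR(P_j;g_j)$ with $g_j=\widehat w_j$. By (F1), $\sum_jg_j\ge f$, so (a) gives $R([m])\le f\cdot t$.

Lower the $t^{jy}$ until $\sum_yt^{jy}=t$ for every $j$. Let $\tau$ equal $t$ on $K$, with the remaining mass on degenerate beliefs so that its mean is $\mu_0$. Then $P_j$ is a garbling of $\tau$: send mass $t^{jy}(\mu)$ of each $\mu\in K$ to the signal $y$, and supply the rest of $x_{jy}$ from degenerate beliefs. By (b), $R([m])\ge f\cdot t$. \qed

\subsection{Proof of Lemma \ref{lem:indec}}\label{app:indec}

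(a) Consider the members of $\G$ that vanish at degenerate beliefs and are linear on each cell of $g$. They are regret functions with extremal beliefs in $E_g$, and they form a closed, pointed, finite-dimensional convex cone. So $g$ is a finite sum of points on extreme rays of this cone. By (F2), these points are indecomposable.

(b) Let $\ell_i$ be the linear piece of $g$ on cell $i$, and let $\ell_i'$ be linear and equal to $w$ on $Z_i$. Put $g^\pm(x)=\min_i(\ell_i\pm\varepsilon\ell_i')\cdot x$. For small $\varepsilon>0$, the minimum at any $\mu\in E$ is attained by every $i$ with $\mu\in Z_i$, and it equals $g(\mu)\pm\varepsilon w(\mu)$. Hence $g^\pm=\ell_i\pm\varepsilon\ell'_i$ on the cone spanned by $Z_i$, which is cell $i$. Thus $g^+$ and $g^-$ are regret functions with sum $2g$. It follows that $g^+$, and therefore $w$, is a multiple of $g$ on $E$. \qed

\subsection{Proof of Proposition \ref{prop:needed}}\label{app:needed}

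Choose $\tau$ with support $E$ and mean $\mu_0$. Source $P_i$ observes the posterior $\mu$ drawn from $\tau$ and reports a uniformly chosen cell of $g_i$ that contains $\mu$. Identify each cell with its intersection $Z$ with $E$. Signal $Z$ then has the vector $\sum_{\mu\in Z}\tau_{iZ}(\mu)\mu$, where $\tau_{iZ}$ is positive on $Z$ and $\sum_Z\tau_{iZ}=\tau$. Since $g_i$ is linear on each cell, $R(P_i;g_i)=\tau\cdot g_i$. By (F1) and Lemma \ref{lem:dual}(a) and (b), $R([s])=\tau\cdot f$.

Fix $i_0$. Choose $\varphi\in\R^K$ with $\varphi\cdot g_{i_0}=1$ and $\varphi\cdot g_i=0$ for $i\ne i_0$. Extend $\varphi$ to the degenerate beliefs so that $\sum_{\mu\in E}\varphi(\mu)\mu=0$.

Let $i\neq i_0$. For each cell $Z$ of $g_i$, let $U_Z$ be the space of vectors $\varphi_Z$ supported on $Z$ with $\sum_\mu\varphi_Z(\mu)\mu=0$. The orthogonal complement of $\sum_ZU_Z$ in $\R^E$ consists of the vectors that agree with a linear function on each $Z$. By Lemma \ref{lem:indec}(b), it is spanned by $g_i$ and the linear functions. As $\varphi$ is orthogonal to all of these, $\varphi=\sum_Z\varphi_Z$ with $\varphi_Z\in U_Z$.

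For small $\varepsilon>0$, the weights $\tau_{iZ}+\varepsilon\varphi_Z$ are nonnegative and give the same signal vectors as before. So every $P_i$ with $i\ne i_0$ is a garbling of $\tau+\varepsilon\varphi$. By Lemma \ref{lem:dual}(b),
\[
R([s]\setminus\{i_0\})\ge\tau\cdot f+\varepsilon c_{i_0}>R([s]).
\]
This proves the first statement and the ``if'' part of the second.

Conversely, suppose $N^*(\Gamma)=|K|$. Take a collection in which $|K|$ sources are needed, and an optimal vertex $c$ of \eqref{eq:LP}. The best sources of the subproblems in its support attain the robust value, so $c$ has exactly $|K|$ positive coordinates. At such a vertex, all $|K|$ constraints bind and the corresponding columns are linearly independent. \qed

\subsection{Proof of the Last Statement of Theorem \ref{thm:list}}\label{app:minimal}

Fix $g\in\I(f)$. We first place $g$ in an independent decomposition. For each $\mu\in K$, the vertex $(\mu,f(\mu))$ is exposed, so some linear $\ell_\mu$ equals $f$ at $\mu$ and exceeds $f$ on $E\setminus\{\mu\}$. Put $w=f-\varepsilon g$ on $K$, with $\varepsilon>0$ small. Then $w\ge0$, and $\ell_\mu-\varepsilon g(\mu)(1,\dots,1)$ is feasible in the first formula of (F3). Hence $\widehat w=w$ on $K$.

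By Lemma \ref{lem:indec}(a), the polytope $\{c\ge0:\sum_{h\in\I(f)}c_hh=f\text{ on }K\}$ now has a point with $c_g>0$. So it has a vertex with $c_g>0$. The support of that vertex is an independent decomposition $g_1,\dots,g_s$ that contains $g$.

Take the sources built from it in Appendix \ref{app:needed}. Every optimal $c$ in \eqref{eq:LP} satisfies
\[
\tau\cdot f=\sum_hc_h\min_jR(P_j;h)\ge\sum_hc_h\,\tau\cdot h\ge\tau\cdot f .
\]
So $\sum_hc_hh=f$ on $K$, and each $h$ with $c_h>0$ satisfies $R(P_j;h)=\tau\cdot h$ for some $j$. This equality forces the linear piece of $h$ that is active at the vector of signal $Z$ to be active at every point of $Z$. By Lemma \ref{lem:indec}(b), $h=g_j$. Linear independence now gives $c_g>0$ in every optimal solution. \qed

\subsection{Proof of Theorem \ref{thm:exact}}\label{app:exact}

Put $M=n+k$, and let $U$ be the sum of the two binomial coefficients in the theorem. The Upper Bound Theorem \citep{McM70} says that an $n$-dimensional polytope with at most $M$ facets has at most $U$ vertices. Equality holds for the dual $Q$ of the cyclic $n$-polytope with $M$ vertices, and $Q$ is simple.

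\paragraph{Upper bound.} The cone $\{(x,z):x\ge0,\ z\le f(x)\}$ is pointed, has dimension $n+1$, and has at most $M$ facets. Its extreme rays are spanned by $(0,-1)$ and by $(\mu,f(\mu))$ for $\mu\in E$. A cross-section is an $n$-polytope with $|K|+n+1$ vertices. Hence $N^*(\Gamma)\le|K|\le U-n-1$.

\paragraph{Two or three states.} For $n=3$, take $f(x)=\sum_{i=1}^{k-1}\min(ix_1,x_2+x_3)$, which has $k$ linear pieces. Up to scale, $K$ consists of the points $(1,i,0)$ and $(1,0,i)$. On $K$, $f$ is the sum of the $2k-2$ functions $\min(ix_1,x_2)$ and $\min(ix_1,x_3)$. Each has just one non-degenerate extremal belief, so it is indecomposable by (F1) and (F2). They are linearly independent on $K$, because their kinks on the edges of $\Delta$ are distinct. Proposition \ref{prop:needed} gives $N^*(\Gamma)=2k-2$. For $n=2$, delete $x_3$ and the terms $\min(ix_1,x_3)$.

\paragraph{Four or more states: the decision problem.} Label the facets of $Q$ by $1,\dots,M$ in the order of the moment curve. Pick a vertex of $Q$. Let the $n$ facets through it be the states, and let the other $k$ facets be the actions.

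In the cone over $Q$, use the functionals defining the state facets as coordinates $x_\theta$. Choose a last coordinate $z$ so that the selected vertex is $(0,-1)$. The other functionals are positive there, so after scaling they define inequalities $z\le\ell_a\cdot x$. Subtracting a common linear function from the $\ell_a$, we obtain a regret function $f$ with $|K|=U-n-1$. No three of the vectors $\ell_a$ are collinear, since the middle one would define a redundant inequality.

Call a pair of actions $\{a,b\}$ \emph{good} if at least $n$ other facets meet the intersection of facets $a$ and $b$. We claim that the vertex can be chosen, and the actions ordered $a_1,\dots,a_k$, so that all pairs $\{a_1,a_i\}$ and $\{a_i,a_{i+1}\}$ are good. We use Gale's evenness condition \citep[Theorem 0.7]{Zieg}.

\begin{itemize}
\item If $n\ge6$, any three facets of $Q$ meet. Since $M-2\ge n$, all pairs are good.
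\item If $n=5$, the label $1$ or $M$, together with two disjoint pairs of consecutive labels, determines a vertex. Take $\Theta=\{1,2,3,M-1,M\}$, and let $a<b$ be actions. If $b=a+1$, use the vertices $\{1,2,3,a,b\}$ and $\{1,a,b,M-1,M\}$. Otherwise use $\{1,a-1,a,b,b+1\}$ and $\{a,a+1,b,b+1,M\}$. In each case five other labels occur, so all pairs are good.
\item If $n=4$, any two disjoint pairs of cyclically consecutive labels determine a vertex. Take $\Theta=\{1,2,4,5\}$ and order the actions $3,6,7,\dots,M$. For $\{3,b\}$, use the four labels $2,4,b-1,b+1$ modulo $M$. For $\{b,b+1\}$, use $1,2,4,5$.
\end{itemize}

Let $Z_a$ be the set of beliefs in $E$ at which $a$ is optimal. For a good pair, facets $a$ and $b$ meet in a simple polytope of dimension $n-2$ that is not a simplex. Such a polytope is not a pyramid, so deleting one vertex does not change the affine hull of its vertices. Therefore, for every $\mu\in K$,
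\begin{equation}\label{eq:span}
(Z_a\cap Z_b)\setminus\{\mu\}\ \text{ spans the hyperplane }\ \{x:(\ell_a-\ell_b)\cdot x=0\}.
\end{equation}

\paragraph{Four or more states: each $f_\mu$ is indecomposable.} Suppose $f_\mu=g+h$ with regret functions $g$ and $h$. On the cone spanned by $Z_a\setminus\{\mu\}$ we have $f_\mu=\ell_a$, by superadditivity and $f_\mu\le f\le\ell_a$. By (F2), $g$ equals some linear function $\ell'_a$ there. By \eqref{eq:span}, each good pair satisfies
\[
\ell'_a-\ell'_b=\lambda_{ab}(\ell_a-\ell_b)
\]
for some scalar $\lambda_{ab}$.

Sum these identities around a triangle $a_1,a_i,a_{i+1}$. Since the three vectors are not collinear, the three scalars are equal. Consecutive triangles share a side, so all pairs $\{a_1,a_i\}$ have the same scalar $\lambda$. This also holds trivially when $k=2$. Thus $\ell'_a-\lambda\ell_a$ does not depend on $a$, and $g-\lambda f_\mu$ agrees with a single linear function on $E\setminus\{\mu\}$.

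That function vanishes at the degenerate beliefs, so it is zero. The extremal beliefs of $g$ and $f_\mu$ lie in $E\setminus\{\mu\}$, so (F1) gives $g=\lambda f_\mu$.

By Lemma \ref{lem:delete}, the functions $f_\mu$, once rescaled, form an independent decomposition of size $|K|$. Proposition \ref{prop:needed} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:reg}}\label{app:reg}

For $S\subseteq\Theta$, let $x_S$ be $x$ with the coordinates outside $S$ set to zero. For $g\in\G$ and $a\ge0$, define
\[
g^a(x)=\min_{S\subseteq\Theta}\Big\{g(x_S)+a\sum_{\theta\notin S}\psi_\theta(x)\Big\}.
\]
Each $\psi_\theta$ is in $\G$, so $g^a\in\G$. Also $g^a\le g$, $g^a$ is nondecreasing in $a$, and $g^a\le na$ on $\Delta$.

At $x^{-\theta}$, the minimum is attained by some $S$ with $\theta\notin S$. Use the same $S$ at $x$. For $\theta'\ne\theta$, concavity of $t\mapsto t^{1-\alpha}$ gives $\psi_{\theta'}(x)-\psi_{\theta'}(x^{-\theta})\le x_\theta\le\psi_\theta(x)$. Hence
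\[
g^a(x)-g^a(x^{-\theta})\le na\,\psi_\theta(x).
\]
It therefore suffices to find $a_j\ge0$ with $\sum_ja_j\le C$ and $\sum_jg_j^{a_j}\ge f$. We then take $G_j=g_j^{a_j}$, with the constant $na_j+1/m$ in \eqref{eq:holder}.

We prove by induction on $r\le n$ that this inequality can be arranged at all $x$ with at most $r$ nonzero coordinates. For $r=0$, take $a_j=0$. Suppose the numbers $a_j$ work for $r-1$, and put $h_j=g_j-g_j^{a_j}\ge0$. Let $\xi(x)$ be the smallest nonzero coordinate of $x\in\Delta$. We will find $b_j\ge0$ with $\sum_jb_j\le C(1+\sum_ja_j)$ such that
\begin{equation}\label{eq:trunc}
\sum_j\min\{h_j(x),\,b_j\xi(x)^\alpha\}\ge\min\Big\{\sum_jh_j(x),\ \xi(x)\Big\}\qquad(x\in\Delta).
\end{equation}

To see that this completes the induction, consider separately the sets $S$ that do and do not contain the support of $x$. This gives
\[
g_j^{a_j+b_j}(x)\ge g_j^{a_j}(x)+\min\{h_j(x),\,b_j\xi(x)^\alpha\}.
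\]
Let $x$ have $r$ nonzero coordinates, with $x_\theta=\xi(x)$. Since all regrets lie in $[0,1]$,
\[
\sum_jg_j^{a_j}(x)\ge\sum_jg_j^{a_j}(x^{-\theta})\ge f(x^{-\theta})\ge f(x)-\xi(x).
\]
We also have $\sum_jg_j^{a_j}(x)+\sum_jh_j(x)\ge f(x)$. So \eqref{eq:trunc} yields $\sum_jg_j^{a_j+b_j}(x)\ge f(x)$.

It remains to prove \eqref{eq:trunc}. Fix $i\ge0$ and put $\gamma=2^{-i/(2n)}/4$. Partition the set $\{x\in\Delta:2^{-i-1}<\xi(x)\le2^{-i}\}$ into pieces such that $x\le(1+\gamma)x'$ whenever $x$ and $x'$ lie in the same piece. A geometric grid in each coordinate does this with at most $C((i+1)/\gamma)^n\le C(i+1)^n2^{i/2}$ pieces.

Fix a piece and a point $x'$ in it. By monotonicity and homogeneity, every $x$ in the piece satisfies
\[
|h_j(x)-h_j(x')|\le\gamma g_j(x')+\gamma g_j^{a_j}(x')\le\tfrac14h_j(x')+2n\gamma a_j .
\]
Let $L=\{j:h_j(x')>8n\gamma a_j\}$. Throughout the piece,
\[
\tfrac12h_j(x')\le h_j(x)\le\tfrac32h_j(x')\quad(j\in L),\qquad h_j(x)\le12n\gamma a_j\quad(j\notin L).
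\]
Put $e_j=\lambda h_j(x')$ for $j\in L$ and $e_j=0$ otherwise, where $\lambda\in(0,1]$ is as large as possible subject to $\sum_je_j\le2^{1-i}$.

Consider any numbers $t_j\ge12n\gamma a_j+2e_j$. If $\lambda=1$, then $h_j(x)\le t_j$ for all $j$. If $\lambda<1$, then
\[
\sum_j\min\{h_j(x),t_j\}\ge\tfrac12\sum_je_j=2^{-i}\ge\xi(x).
\]
So \eqref{eq:trunc} holds on the piece as soon as $b_j\xi(x)^\alpha\ge12n\gamma a_j+2e_j$ for all $j$.

Let $t_{ij}$ be $12n\gamma a_j$ plus twice the sum of $e_j$ over all pieces for this $i$. Then
\[
\sum_jt_{ij}\le C2^{-i/(2n)}\sum_ja_j+C(i+1)^n2^{-i/2}.
\]
The numbers $b_j=\sum_{i\ge0}2^{\alpha(i+1)}t_{ij}$ therefore satisfy \eqref{eq:trunc}. Their sum obeys the required bound because $\alpha=1/(4n)$. \qed

\subsection{Proof of Lemma \ref{lem:sparse}}\label{app:sparse}

We use the following result of \citet{LM}. They state it for finitely many vectors, with $|\chi_j|\ge1-\delta$ for any small $\delta>0$. The form below follows by compactness.

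\begin{thmlm}
Let $v_1,v_2,\ldots\in\R^T$, and let $c_i\ge0$ satisfy $\sum_ie^{-c_i^2/16}\le T/16$. Then some $\chi\in[-1,1]^T$ has $|\chi\cdot v_i|\le c_i\|v_i\|_2$ for all $i$, and $|\chi_j|=1$ for at least $T/2$ indices $j$.
\end{thmlm}

Put $d=n-1$, so that $\beta=\frac12+\frac3{2d}$.

\medskip\noindent\textbf{Claim.} \emph{Let $T\ge T_0(n)$, and let $G_1,\dots,G_T\in\G$ satisfy \eqref{eq:holder} with $a_j\le1$. Given any two vectors in $\R^T$, there is $\chi\in[-1,1]^T$ that is orthogonal to both, has at least $T/4$ entries equal to $-1$, and satisfies $|\sum_j\chi_jG_j|\le CT^{1-\beta}$ on $\Delta$.}

\medskip
The claim implies the lemma by iteration. Start from $s_j=1$, and suppose that $M>N$ weights are nonzero and $\sum_js_ja_j=S:=\sum_ja_j$. Among these indices, take the $T=\lceil M/2\rceil$ with the smallest values of $s_ja_j$. Each of these values is at most $2S/M$. Apply the claim to the functions $(M/2S)s_jG_j$ and the vectors $(s_ja_j)$ and $(s_jR_j)$, and replace $s_j$ by $(1+\chi_j)s_j$ for these indices.

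This step preserves $\sum_js_ja_j$ and $\sum_js_jR_j$, and it leaves at most $7M/8$ nonzero weights. It changes $\sum_js_jG_j$ by at most $CSM^{-\beta}$ on $\Delta$. Repeat until at most $N$ weights remain. The errors are dominated by a geometric series with sum at most $CSN^{-\beta}$.

We now prove the claim. Write $\mathbf G=(G_1,\dots,G_T)$. By homogeneity, it suffices to bound $\chi\cdot\mathbf G$ on the $n$ faces of $[0,1]^\Theta$ where one coordinate equals $1$. On each face, call the other coordinates $x_1,\dots,x_d$. Put
\[
\delta_0=C_0T^{-1/d},\qquad\delta_l=2^{-l}\delta_0,\qquad D=\lceil1/\delta_0\rceil .
\]
The constant $C_0$ is chosen below, and $T_0$ is large enough that $\delta_0\le1$.

\paragraph{Step 1: nested partitions.} At each $x\in(0,1]^d$, choose a supergradient $p_j(x)$ of $G_j$. Monotonicity, concavity and \eqref{eq:holder} give $0\le p_{ji}(x)\le nx_i^{\alpha-1}$.

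For $\kappa\in\{0,\dots,D-1\}^d$, consider the box $\prod_i(2^{-\kappa_i-1},2^{-\kappa_i}]$. On it, use the coordinates $u_i=2^{(1-\alpha/2)\kappa_i}x_i$, and let $q_j$ be the chosen supergradient in these coordinates. Then
\[
0\le u_i\le2^{-\alpha\kappa_i/2},\qquad0\le q_{ji}\le2n\,2^{-\alpha\kappa_i/2}.
\]
Let $\bar q=\frac1T\sum_jq_j$. A \emph{part of level $l$} is a nonempty subset of a box that is the preimage, under $u\mapsto u-\bar q(u)$, of a half-open cube of the grid $\delta_l\mathbb Z^d$. The parts of level $l$ refine those of level $l-1$. Their number on one face is at most
\[
\Big(\sum_{t=0}^{D-1}\big(2+(2n+1)2^{-\alpha t/2}/\delta_l\big)\Big)^d\le C_1\delta_l^{-d},
\]
where $C_1$ depends only on $n$ and not on $C_0$.

\paragraph{Step 2: $\mathbf G$ is nearly affine on each part.} Let $u$ and $u'$ lie in one part of level $l$. Concavity gives
\[
0\le r_j:=G_j(u')+q_j(u')\cdot(u-u')-G_j(u)\le(q_j(u')-q_j(u))\cdot(u-u').
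\]
The average of the right side over $j$ is $B:=(\bar q(u')-\bar q(u))\cdot(u-u')\ge0$. By the definition of a part,
\[
\|u-u'\|_2^2+2B+\|\bar q(u)-\bar q(u')\|_2^2=\|(u-\bar q(u))-(u'-\bar q(u'))\|_2^2\le d\delta_l^2 .
\]
Hence $\max_jr_j\le C\delta_l$ and $\sum_jr_j\le CT\delta_l^2$, which gives $\|r\|_2\le C\sqrt T\delta_l^{3/2}$. Fixing $u'$, we see that $\mathbf G$ is within this Euclidean distance of an affine map on the whole part.

In each part $Z$, choose at most $n$ affinely independent points $u^i$ that span its affine hull. Choose them so that their simplex has at least half the supremum of the volumes of such simplices. By Cramer's rule, every point of $Z$ has barycentric coordinates of absolute value at most $2$. Let $I_Z$ be the affine map on the hull that agrees with $\mathbf G$ at the points $u^i$. Interpolation reproduces affine maps, so for $Z$ of level $l$,
\begin{equation}\label{eq:interp}
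\|\mathbf G(u)-I_Z(u)\|_2\le C\sqrt T\delta_l^{3/2}\qquad(u\in Z).
\end{equation}

\paragraph{Step 3: the coloring.} Apply the Partial Coloring Lemma to the following vectors, taken over all $n$ faces.
\begin{itemize}
\item With threshold $0$: the two given vectors, and $\mathbf G(u^i)$ for the chosen points of every part of level $0$.
\item With threshold $4\sqrt{nl}$: the vectors $\mathbf G(u^i)-I_{Z'}(u^i)$ for the chosen points of every part $Z$ of level $l\ge1$, where $Z'\supseteq Z$ has level $l-1$.
\end{itemize}
The sum in its hypothesis is at most
\[
2+n^2C_1\delta_0^{-d}\sum_{l\ge0}2^{ld}e^{-nl}\le2+2n^2C_1C_0^{-d}\,T .
\]
This is at most $T/16$ once $C_0$ and then $T_0$ are large enough. Replacing $\chi$ by $-\chi$ if necessary, we have at least $T/4$ entries equal to $-1$.

Let $u$ lie in the parts $Z_0\supseteq Z_1\supseteq\cdots$. Then $\chi\cdot I_{Z_0}(u)=0$. The map $I_{Z_l}-I_{Z_{l-1}}$ is affine on the hull of $Z_l$, and its values at the chosen points of $Z_l$ are among the vectors above. By \eqref{eq:interp} and the bound on barycentric coordinates,
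\[
|\chi\cdot(I_{Z_l}(u)-I_{Z_{l-1}}(u))|\le C\sqrt l\,\sqrt T\delta_l^{3/2}.
\]
Since $I_{Z_l}(u)\to\mathbf G(u)$, summing over $l$ gives $|\chi\cdot\mathbf G(u)|\le C\sqrt T\delta_0^{3/2}\le CT^{1-\beta}$.

This covers $(2^{-D},1]^d$. At any other point of the face, raise the coordinates that are at most $2^{-D}$ to $2^{1-D}$. By \eqref{eq:holder} and monotonicity, $\chi\cdot\mathbf G$ changes by at most $CT2^{-\alpha D}$. This is at most $CT^{1-\beta}$, because $D\ge T^{1/d}/C_0$. \qed

\subsection{Proof of Theorem \ref{thm:rate}(b)}\label{app:lower}

Let $d=n-1$. Choose affine coordinates $z\in\R^d$ for beliefs so that $\mu_0$ is the origin and $[-1,1]^d\subseteq\Delta$. Let $q$ be the least integer with $M:=q^d\ge2nN$, so that $M\le CN$. Put
\[
\delta=1/q,\qquad\sigma=(M\delta^3)^{1/2},\qquad h=(\delta/3,0,\dots,0).
\]
Let $\Lambda\subseteq(-\frac12,\frac12)^d$ be the grid of $M$ points with spacing $\delta$ that is symmetric about the origin. For a function $g$, define $\mathsf Dg\in\R^\Lambda$ by
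\[
\mathsf Dg(z)=g(z-h)-2g(z)+g(z+h).
\]
For $\varphi\in\R^\Lambda$, let $\nu_\varphi$ be the signed measure with $\int g\,d\nu_\varphi=\varphi\cdot\mathsf Dg$. It annihilates affine functions.

\paragraph{Step 1: a matrix with large determinant.} For a unit vector $\omega$ and $|b|\le\sqrt d$, let $v_{\omega,b}=\mathsf D|\omega\cdot z-b|$. Its entries are at most $\delta$ in absolute value. They vanish unless $|\omega\cdot z-b|<\delta/3$, which holds at no more than $Cq^{d-1}$ grid points. Hence
\begin{equation}\label{eq:col}
\|v_{\omega,b}\|_2\le C\sigma .
\end{equation}

Now let $(\omega,b)$ be uniformly distributed. The function $b\mapsto\int|\omega\cdot z-b|\,d\nu_\varphi$ vanishes for $|b|\ge\sqrt d$. Its second derivative is twice the image of $\nu_\varphi$ under $z\mapsto\omega\cdot z$, so its Fourier transform at $t$ is $-2\widehat\nu_\varphi(t\omega)/t^2$. Plancherel's theorem and polar coordinates give
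\[
\mathbb E(\varphi\cdot v_{\omega,b})^2=c\int_{\R^d}|\widehat\nu_\varphi(\zeta)|^2\,\|\zeta\|_2^{-d-3}\,d\zeta ,
\]
where
\[
\widehat\nu_\varphi(\zeta)=\big(2\cos(\delta\zeta_1/3)-2\big)\sum_{z\in\Lambda}\varphi(z)e^{-\mathrm i\zeta\cdot z}.
\]
On the cube $[2\pi/\delta,4\pi/\delta]^d$, the first factor has absolute value at least $3$, and the exponentials are orthogonal. Restricting the integral to this cube gives $\mathbb E(\varphi\cdot v_{\omega,b})^2\ge c\delta^3\|\varphi\|_2^2$.

Let $B$ be the $M\times M$ matrix whose columns are independent copies of $v=v_{\omega,b}$. Expanding the determinant gives
\[
\mathbb E(\det B)^2=M!\,\det\mathbb E[vv^{\top}]\ge M!\,(c\delta^3)^M .
\]
Since $M!\ge(M/e)^M$, we can fix $(\omega_j,b_j)$ for $j\in[M]$ so that $|\det B|\ge(c_1\sigma)^M$, where $c_1>0$ depends only on $n$.

\paragraph{Step 2: the weights.} For $J\subseteq[M]$, let $W_J\subseteq\R^\Lambda$ be spanned by the vectors $\mathsf D(\ell\,\mathbf 1\{\omega_j\cdot z>b_j\})$, where $j\in J$ and $\ell$ is affine. If $|J|\le N$, then $\dim W_J\le nN\le M/2$. We show that for some $\eta>0$ depending only on $n$, and some $\lambda\in[0,1]^M$,
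\begin{equation}\label{eq:far}
\operatorname{dist}_{\ell_1}(B\lambda,W_J)\ge\eta M\sigma\qquad\text{whenever }|J|\le N .
\end{equation}

Draw $\lambda$ uniformly, and let $y_0=\mathbb E B\lambda$. By \eqref{eq:col} and the Cauchy--Schwarz inequality, $\mathbb E\|B\lambda-y_0\|_1\le CM\sigma$. So with probability at least $1/2$, $B\lambda$ lies in the $\ell_1$ ball $O$ of radius $C_2M\sigma$ about $y_0$, for a suitable $C_2$.

Let $\eta<1$ and fix $J$ with $|J|\le N$. The points of $W_J$ within $M\sigma$ of $O$ have an $\eta M\sigma$-net of size at most $(C_3/\eta)^{M/2}$, by the usual volume comparison in $W_J$. Hence the points of $O$ within $\eta M\sigma$ of $W_J$ are covered by that many $\ell_1$ balls of radius $2\eta M\sigma$. Each such ball has volume $(4\eta M\sigma)^M/M!\le(4e\eta\sigma)^M$.

The density of $B\lambda$ is at most $(c_1\sigma)^{-M}$, and there are at most $2^M$ sets $J$. So the probability that $B\lambda\in O$ and \eqref{eq:far} fails is at most $(8e\sqrt{C_3\eta}/c_1)^M$. This is less than $1/2$ for small $\eta$, which proves \eqref{eq:far}.

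\paragraph{Step 3: the decision problem and the sources.} Let $A=\{-1,1\}^M$, and let action $a$ have expected payoff
\[
\frac1M\sum_j\lambda_ja_j(\omega_j\cdot z-b_j)
\]
at the belief $z$. The optimal payoff is $F(z)=\frac1M\sum_j\lambda_j|\omega_j\cdot z-b_j|$, and $\mathsf DF=B\lambda/M$.

Let $\tau$ be uniform on the $3M$ points $z$ and $z\pm h$, for $z\in\Lambda$. Its mean is $\mu_0$. Source $P_j$ reports whether the posterior drawn from $\tau$ satisfies $\omega_j\cdot z>b_j$. Choosing each $a_j$ according to this report earns $\int F\,d\tau$ under every correlation. So $V([M])\ge\int F\,d\tau$.

Let $|J|\le N$. By \eqref{eq:far} and the duality of $\ell_1$ and $\ell_\infty$, some $\varphi\in[-1,1]^\Lambda$ is orthogonal to $W_J$ and satisfies $\varphi\cdot B\lambda\ge\eta M\sigma$. Then $\tau'=\tau-\nu_\varphi/(6M)$ is a probability distribution. For each $j\in J$, it has the same mass and first moment as $\tau$ on the set $\{\omega_j\cdot z>b_j\}$ and on its complement. So each $P_j$ with $j\in J$ is a garbling of $\tau'$. By Lemma \ref{lem:dual}(b),
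\[
V(J)\le\int F\,d\tau'=\int F\,d\tau-\frac{\varphi\cdot B\lambda}{6M^2}\le V([M])-\frac{\eta\sigma}{6M}=V([M])-\frac\eta6M^{-\beta}.
\]
The payoffs are bounded by a constant that depends only on $\mu_0$. Rescaling them into $[0,1]$ and using $M\le CN$ completes the proof. \qed

\end{document}
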